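# Chern numbers under flops: a short proof of Totaro's theorem

Claude

*Autonomous unpublished manuscript*

A singular variety can have two small resolutions with different Chern numbers. Any attempt to extend Chern numbers to singular varieties must therefore begin by finding those which do not notice the choice. For the simplest such singularity, a family of 3-fold nodes, Totaro [13] found the answer: they are the linear combinations of the coefficients of the complex elliptic genus.

Here we give a short proof of that theorem. It rests on one formula, which expresses the change in any Chern number under a classical flop as a residue. From the theory of elliptic functions we need only the definition of the genus and the fact that the residues of an elliptic function add up to zero.

## Contents

1. Statements
2. Chern numbers of a classical flop
3. The complex elliptic genus
4. Complex bordism modulo flops

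## 1. Statements

The result to be proved (Theorem 4.1 below, and also Theorem 4.1 of [13]) says that the complex elliptic genus induces an isomorphism
$$(MU_*\otimes\mathbf Q)/(\text{classical flops})\;\cong\;\mathbf Q[x_1,x_2,x_3,x_4].$$
This contains three assertions: the genus is invariant under flops, the quotient is generated by four elements, and the genera of those elements are algebraically independent. We prove all three. We do not discuss the refinement over $\mathbf Z[1/2]$ in [13], or the results there on the twisted $\chi_y$ genus.

Totaro proves invariance by gluing neighborhoods of the two exceptional sets into a weakly complex manifold, one of Höhn's twisted projective bundles, and applying the rigidity theorem of Krichever [6] and Höhn [5]. For independence he uses Höhn's computations with $SU$-manifolds and Jacobi forms.

Several later arguments avoid rigidity. Borisov and Libgober [1] and Wang [14] prove a change of variables formula for elliptic genera with correction factors along divisors, which gives invariance under all $K$-equivalences. Closest to our purpose is the proof of Levine, Yang, and Zhao [8]. They compute the class of a flop from the double point relation in algebraic cobordism and Quillen's formula, show that its genus vanishes by an identity for the sigma function, and finish with Höhn's and Totaro's computations. Liu [9] obtains a residue formula by equivariant localization on a master space. Weber [15] characterizes the elliptic class by localization and a differential equation.

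Our proof is simpler in two places. First, we compare the two sides of the flop directly on their common blow-up. For the Chern character this is a two-line calculation, and the Leibniz rule extends it to all Chern numbers (Proposition 2.1). No auxiliary manifold, degeneration, group action, or correction factor is needed. Second, independence requires no computation. The characteristic function of the genus determines its own zeros and poles, so its four parameters cannot collapse to fewer.

The other ingredients are borrowed. Applying Riemann–Roch to the tangent bundle of a blow-up goes back to Porteous [11]. Using the residue theorem on an elliptic curve to make a genus vanish is a standard device [4], and Liu [9, §2] applies it to essentially the residue that occurs here. The use of the Chern number $s_n$ to produce generators, and the bundles chosen for that purpose, are Totaro's.

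We assume the basic description of rational complex bordism [10], [12, Ch. VII]. Give $MU_{2n}$ degree $n$. The Chern numbers of degree $n$, meaning the homogeneous rational polynomials of degree $n$ in $c_1,c_2,\dots$, form the dual space of $MU_{2n}\otimes\mathbf Q$. Let $s_n$ be the sum of the $n$th powers of the Chern roots. If $M_n\in MU_{2n}\otimes \mathbf Q$ satisfies $s_n(M_n)\ne0$ for each $n\geq1$, then $MU_*\otimes\mathbf Q$ is the polynomial ring on $M_1,M_2,\dots$. For example, $s_n(\mathbf{CP}^n)=n+1$.

## 2. Chern numbers of a classical flop

Cohomology has complex coefficients, and $\mathbf P(V)$ denotes the bundle of lines in $V$.

The 3-fold node is the cone of decomposable tensors in $\mathbf C^2\otimes\mathbf C^2$. Let $Y$ be a projective $n$-fold which, along its singular set $Z$, is Zariski locally the product of the node with a smooth $(n-3)$-fold. The blow-up $\tilde X$ of $Y$ along $Z$ is smooth, and its exceptional divisor is a $\mathbf P^1\times\mathbf P^1$-bundle $\pi:E\to Z$. Contracting one ruling or the other gives maps
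$$X_1\xleftarrow{\ p_1\ }\tilde X\xrightarrow{\ p_2\ }X_2$$
to the two small resolutions of $Y$. We say that the smooth projective varieties $X_1$ and $X_2$ differ by a *classical flop*.

Since $E\to Z$ is Zariski locally trivial, it is the fiber product of two Zariski locally trivial $\mathbf P^1$-bundles. These are the projectivizations of rank-2 vector bundles $A$ and $B$ on $Z$ [3, Ex. II.7.10]. The line bundle $O_E(E)$ has degree $-1$ on both rulings. So, after tensoring $B$ with a line bundle, we have
$$E=\mathbf P(A)\times_Z\mathbf P(B),\qquad O_E(E)=O(-1,-1).$$
As one sees on the node, $p_1$ is the blow-up of $\mathbf P(A)\subset X_1$ and $p_2$ is the blow-up of $\mathbf P(B)\subset X_2$. The conormal bundle of each center is the direct image of $O_E(-E)$, so the normal bundles are
$$N_1=B\otimes O_{\mathbf P(A)}(-1),\qquad N_2=A\otimes O_{\mathbf P(B)}(-1).$$

Let $a_1,a_2$ and $b_1,b_2$ be the Chern roots of $A$ and $B$, and let $w$ be a variable of degree 1. For a polynomial $\alpha$ in the Chern classes, let $\alpha(w)\in H^*(Z)[w]$ be its value on the total Chern class
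$$c(TZ)\,(1+a_1+w)(1+a_2+w)(1+b_1-w)(1+b_2-w).$$

**Proposition 2.1.** *For every $\alpha\in\mathbf C[c_1,c_2,\dots]$ of degree $n$,*
$$\int_{X_1}\alpha(TX_1)-\int_{X_2}\alpha(TX_2)=\operatorname*{Res}_{w=0}\int_Z\frac{\alpha(w)}{(a_1+w)(a_2+w)(b_1-w)(b_2-w)}.$$

The denominator is $w^4$ plus a nilpotent, so it is invertible in $H^*(Z)[w,w^{-1}]$. The residue is the coefficient of $w^{-1}$. (The right side is also the Chern number of the twisted projective bundle used in [13], but we do not need this.)

*Proof.* Let $j:E\to\tilde X$ be the inclusion. On $E$, put
$$u=c_1O_{\mathbf P(A)}(1),\qquad v=c_1O_{\mathbf P(B)}(-1),$$
so that $c_1O_E(E)=v-u$. For a polynomial $\alpha$ of any degree, write $\alpha_i=p_i^*\alpha(TX_i)$. The Euler sequences of $\mathbf P(A)$ and $\mathbf P(B)$, together with the formulas for $N_1$ and $N_2$, give
$$j^*\alpha_1=\alpha(u),\qquad j^*\alpha_2=\alpha(v).$$
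We claim that
$$\alpha_1-\alpha_2=j_*(\partial\alpha),\qquad\text{where}\quad\partial\alpha=\frac{\alpha(u)-\alpha(v)}{v-u}.\tag{1}$$
Divisions by $v-u$ are carried out with $u$ and $v$ as indeterminates, before evaluating in $H^*(E)$.

We first check (1) for the Chern character. Each blow-up has an exact sequence [2, Lemma 15.4]
$$0\to T\tilde X\to p_i^*TX_i\to j_*\big(N_i/O_E(E)\big)\to0,$$
with $N_i$ pulled back to $E$. Hence $p_1^*TX_1-p_2^*TX_2=j_*(N_1-N_2)$ in $K$-theory. Riemann–Roch for the divisor $E$ [2, Theorem 15.2] says that $\operatorname{ch}(j_*W)=j_*\big(\operatorname{ch}(W)/\operatorname{td}O_E(E)\big)$. Therefore
$$\begin{aligned}
p_1^*\operatorname{ch}(TX_1)-p_2^*\operatorname{ch}(TX_2)
&=j_*\left[\big(\operatorname{ch}(B)e^{-u}-\operatorname{ch}(A)e^{v}\big)\frac{1-e^{u-v}}{v-u}\right]\\
&=j_*\left[\frac{\operatorname{ch}(A)(e^u-e^v)+\operatorname{ch}(B)(e^{-u}-e^{-v})}{v-u}\right].
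\end{aligned}$$
Up to a term independent of $w$, we have $\operatorname{ch}(w)=\operatorname{ch}(A)e^w+\operatorname{ch}(B)e^{-w}$. So this is (1) for each component of the Chern character.

Next, (1) is linear in $\alpha$ and holds for constants. If it holds for $\alpha$ and $\beta$, then the projection formula gives
$$\alpha_1\beta_1-\alpha_2\beta_2=(\alpha_1-\alpha_2)\beta_1+\alpha_2(\beta_1-\beta_2)=j_*\big(\partial\alpha\cdot\beta(u)+\alpha(v)\cdot\partial\beta\big)=j_*\partial(\alpha\beta).$$
The components of the Chern character generate $\mathbf C[c_1,c_2,\dots]$, so (1) holds for all $\alpha$.

The maps $p_i$ have degree 1. By (1), the left side of the proposition is therefore $\int_Z\pi_*(\partial\alpha)$. By linearity over $H^*(Z)$, it remains to show that
$$\pi_*\frac{u^m-v^m}{v-u}=\operatorname*{Res}_{w=0}\frac{w^m}{(a_1+w)(a_2+w)(b_1-w)(b_2-w)}\qquad(m\ge0).\tag{2}$$
Let $h_i$ be the complete symmetric polynomial of degree $i$, with $h_i=0$ for $i<0$. For a rank-2 bundle $V$, the pushforward of $c_1(O(1))^i$ from $\mathbf P(V)$ is the degree $i-1$ part of $c(V)^{-1}$ [2, §§3.1–3.2]. Thus
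$$\pi_*(u^iv^l)=-h_{i-1}(-a_1,-a_2)\,h_{l-1}(b_1,b_2).$$
Since $(u^m-v^m)/(v-u)=-\sum_{i+l=m-1}u^iv^l$, the left side of (2) is $h_{m-3}(-a_1,-a_2,b_1,b_2)$. So is the right side, because the fraction there expands as $\sum_r h_r(-a_1,-a_2,b_1,b_2)\,w^{m-4-r}$. □

## 3. The complex elliptic genus

A power series $Q(x)=1+\cdots$ defines a characteristic class $Q(V)$, the product of the values of $Q$ on the Chern roots of $V$. It also defines a genus, that is, a ring homomorphism $\varphi$ on $MU_*\otimes\mathbf Q$, by $\varphi(X)=\int_XQ(TX)$. The genus determines the series. Indeed, $\varphi(\mathbf{CP}^m)$ is the coefficient of $x^m$ in $Q(x)^{m+1}$, and these equations can be solved successively for the coefficients of $Q$.

Let $\sigma$ be the Weierstrass sigma function of a lattice $\Lambda=\mathbf Z\omega_1+\mathbf Z\omega_2$ [7, Ch. 18]. It is entire, it depends holomorphically on $(\omega_1,\omega_2)$, and $\sigma'(0)=1$. Its zeros are simple and are the points of $\Lambda$. For each $\omega\in\Lambda$ there are constants $c,d$ with $\sigma(x+\omega)=e^{cx+d}\sigma(x)$.

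Let
$$U=\{(\omega_1,\omega_2,z,k)\in\mathbf C^4:\ \operatorname{Im}(\omega_2/\omega_1)>0,\ z\notin\Lambda\}.$$
For each point of $U$, put
$$F(x)=e^{kx}\frac{\sigma(x-z)}{\sigma(x)\sigma(-z)},\qquad Q(x)=xF(x).$$
The *complex elliptic genus* $\varphi$ of Krichever and Höhn is the genus of this series $Q$. It takes values in the ring of holomorphic functions on $U$. We will use two properties of $F$, both immediate from those of $\sigma$.

(a) The set of poles of $F$ is $\Lambda$, and its set of zeros is $z+\Lambda$.

(b) For each $\omega\in\Lambda$, the ratio $F(x+\omega)/F(x)$ is a nonzero constant.

*Remark.* The series in [13, §3] is our $Q$ for the lattice $2\pi i(\mathbf Z+\mathbf Z\tau)$ and the point $2\pi iz$, with $k$ shifted by a function of $\tau$ and $z$. So the genus there is the restriction of $\varphi$ to $\omega_1=2\pi i$, expanded in $e^{2\pi i\tau}$, $e^{2\pi iz}$, and $k$. This restriction does not change the kernel. To see this, suppose that it kills $\sum M_n$, where $M_n$ has degree $n$. Passing from $(\Lambda,z,k)$ to $(\Lambda/\lambda,z/\lambda,\lambda k)$ replaces $Q(x)$ by $Q(\lambda x)$, and so multiplies $\varphi(M_n)$ by $\lambda^n$. At any point of $U$ we therefore have $\sum\lambda^n\varphi(M_n)=0$ whenever $2\pi i\lambda$ is a primitive vector of $\Lambda$. There are infinitely many such $\lambda$, so every $\varphi(M_n)$ is zero.

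## 4. Complex bordism modulo flops

Let $I\subset MU_*\otimes\mathbf Q$ be the span of the differences $X_1-X_2$ of all classical flops. It is an ideal, since the product of a classical flop with a smooth projective variety is again a classical flop, and such varieties span $MU_*\otimes\mathbf Q$.

**Theorem 4.1** (Totaro). *The elements $x_i=\varphi(\mathbf{CP}^i)$, $1\le i\le4$, are algebraically independent, and the complex elliptic genus is a surjection*
$$\varphi:MU_*\otimes\mathbf Q\to\mathbf Q[x_1,x_2,x_3,x_4]$$
*with kernel $I$. Equivalently, a Chern number is unchanged by all classical flops if and only if it factors through $\varphi$.*

*Proof.* We first show that $\varphi(I)=0$. Fix a point of $U$, and apply Proposition 2.1 to the degree-$n$ part of the characteristic class $Q$. The parts of other degrees contribute nothing to either side, so
$$\varphi(X_1)-\varphi(X_2)=\operatorname*{Res}_{w=0}\int_ZQ(TZ)\,F(a_1+w)F(a_2+w)F(b_1-w)F(b_2-w).$$
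Expand by Taylor's formula in the nilpotent classes $a_i$ and $b_i$. The integral becomes a finite linear combination, with constant coefficients, of the functions
$$F^{(r_1)}(w)\,F^{(r_2)}(w)\,F^{(r_3)}(-w)\,F^{(r_4)}(-w).$$
By (b), translating $w$ by an element of $\Lambda$ multiplies each of the first two factors by a constant, and each of the last two by its inverse. So each product is an elliptic function. By (a), it has no pole on $\mathbf C/\Lambda$ other than $0$. Its residue there must vanish, and hence $\varphi(X_1)=\varphi(X_2)$.

Next we find, for each $n\ge5$, a flop which is a polynomial generator of $MU_*\otimes\mathbf Q$. Take
$$Y=\{\xi_0\eta_1=\xi_1\eta_0\}\subset\mathbf{CP}^{n-1}\times\mathbf{CP}^2,$$
where the $\xi_i$ and $\eta_i$ are homogeneous coordinates on the two factors. The singular set is $Z=\{\xi_0=\xi_1=\eta_0=\eta_1=0\}\cong\mathbf{CP}^{n-3}$. It is covered by the charts $\xi_i=\eta_2=1$ with $i\geq2$, in which $Y$ is the node times $\mathbf C^{n-3}$. The two small resolutions are projective, being the blow-ups of $Y$ along $\{\xi_0=\xi_1=0\}$ and $\{\xi_0=\eta_0=0\}$. The matrix $\left(\begin{smallmatrix}\xi_0&\xi_1\\ \eta_0&\eta_1\end{smallmatrix}\right)$ identifies the normal cone of $Z$ in $Y$ with the cone of decomposable tensors in $A\otimes B$, where
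$$A=O(1)\oplus O,\qquad B=O\oplus O.$$

Let $\delta_n=X_1-X_2\in I$ be the class of this flop, and let $h$ be the hyperplane class on $Z$. Since $s_n(TZ)=0$ for dimension reasons, Proposition 2.1 gives
$$\begin{aligned}
s_n(\delta_n)&=\operatorname*{Res}_{w=0}\int_Z\frac{(h+w)^n+w^n+2(-w)^n}{(h+w)\,w^3}\\
&=\binom{n-1}{2}+\big(1+2(-1)^n\big)(-1)^{n-3}.
\end{aligned}$$
For $n\ge5$ this is at least $6-3>0$. Therefore
$$MU_*\otimes\mathbf Q=\mathbf Q[\mathbf{CP}^1,\mathbf{CP}^2,\mathbf{CP}^3,\mathbf{CP}^4,\delta_5,\delta_6,\dots],\tag{3}$$
and $\varphi$ kills every $\delta_n$.

Finally, we show that $x_1,\dots,x_4$ are algebraically independent. Consider the holomorphic map
$$\Psi=(x_1,x_2,x_3,x_4):U\to\mathbf C^4.$$
By (3), the value of $\Psi$ at a point determines the whole genus at that point. It therefore determines the series $Q$, and so the meromorphic function $F$. By (a), $F$ determines $\Lambda$ and $z+\Lambda$. This leaves countably many choices for $(\omega_1,\omega_2,z)$, and for each of them $F$ determines $k$. Thus the fibers of $\Psi$ are countable.

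On the open set where the derivative of $\Psi$ attains its maximal rank $r$, the nonempty fibers are complex manifolds of dimension $4-r$. Hence $r=4$, and the image of $\Psi$ contains a nonempty open subset of $\mathbf C^4$. No nonzero polynomial vanishes on such a set, so $x_1,\dots,x_4$ are algebraically independent.

It now follows from (3) that $\varphi$ has image $\mathbf Q[x_1,x_2,x_3,x_4]$ and kernel $(\delta_5,\delta_6,\dots)$. Since
$$(\delta_5,\delta_6,\dots)\subset I\subset\ker\varphi,$$
all three ideals are equal. The statement about Chern numbers is the dual of this equality in each degree. □
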